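\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,booktabs,algorithm,algorithmic}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\SE{\widehat{SE}}
\def\SEm{\widehat{SE}_{\max}}
\def\Ell{\mathcal{E}}
\def\Gr{\mathrm{Gr}}
\def\CiP{\stackrel{p}{\longrightarrow}}
\def\later{\begin{proof}Given in Appendix~\ref{app:proofs}.\end{proof}}

\title[Dimension-free jackknife bands]{The V-fold jackknife for simultaneous inference: dimension-free bands, oracle width, and why seven folds suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simultaneous confidence bands are usually calibrated by estimating the dependence among the coordinates of an estimator. A jackknife with a fixed number $V$ of folds cannot estimate that dependence consistently. We show that it does not need to. Take the band whose half-width is $q$ times the largest pointwise jackknife standard error. For Gaussian pseudo-values, its worst-case coverage over all dimensions and covariances is exactly $P(|t_{V-1}|\le q)$ when $q\ge\sqrt{V-1}$, and zero otherwise. With seven folds, the pointwise critical value $2.45$ therefore gives a $95\%$ simultaneous band for any number of parameters. When the supremum of the error concentrates, this band is asymptotically as narrow as the oracle band that knows the covariance. No band computed from six or fewer folds has both properties. The results follow from a sharp inequality for Gaussian ellipsoids, which calibrates any measurable functional of the error from order $\log(1/\alpha)$ refits. They carry over to generalized asymptotically linear estimators with unknown rates and growing or infinite index sets. Finally, after an explicit constant is added to the critical value, pointwise asymptotic linearity alone gives simultaneous coverage, with no uniform remainder, entropy or Donsker condition.
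\end{abstract}

\maketitle

\section{Introduction}

Many targets of modern statistical inference are functions, such as survival curves, dose-response curves and conditional treatment effects. Statements about their shape require a band that covers the whole function. The standard construction estimates the joint law of the estimation errors and reads off a quantile of their maximum \citep{CCK2014,MOPM2019}. This takes either an explicit influence function or many refits, and for machine learning estimators both may be out of reach.

For a scalar parameter, \citet{LEV2026} showed that a few refits are enough. Their $V$-fold jackknife interval is valid at fixed $V$ for generalized asymptotically linear estimators, whatever the rate of convergence. Their simultaneous theory stops short of this. Its critical value depends on a correlation matrix that $V$ folds cannot estimate consistently, so coverage is proved only when $V\to\infty$ and the number $m$ of parameters is fixed. They leave open both fixed $V$ and growing $m$, and expect the latter to require uniform control of the remainders.

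We settle both problems by changing the standard error. Let $\SEm$ be the largest pointwise jackknife standard error, and consider the band $\hat\Psi_j\pm q\,\SEm$. Adding parameters increases the largest error, but it also increases the largest estimated standard error. Once $q\ge\sqrt{V-1}$, the second effect always compensates for the first, and a single parameter is the least favourable case.

We make four contributions. First, we prove a sharp inequality for the ellipsoid spanned by Gaussian pseudo-values (Theorem~\ref{thm:ellipsoid}). It shows that the smallest critical value valid in every dimension and for every covariance is
\begin{equation}\label{eq:qstar}
q^*=\max\big\{t_{V-1,\,1-\alpha/2},\ \sqrt{V-1}\big\}
\end{equation}
(Theorem~\ref{thm:exact}). At $\alpha=0.05$ and $V=7$, the two terms are $2.447$ and $2.449$. Second, we determine exactly how many folds are needed for a band that is always valid and attains oracle width in high dimension. At $95\%$ the number is seven (Theorem~\ref{thm:seven}). Third, we transfer coverage and width to generalized asymptotically linear estimators (Theorem~\ref{thm:uniform}). Fourth, we prove a dimension-reduction inequality for arbitrary estimators (Theorem~\ref{thm:reduction}). It turns the assumptions behind pointwise intervals into a simultaneous band (Corollary~\ref{cor:pointwise}), and also covers estimators that are not asymptotically linear (Corollary~\ref{cor:nonlinear}).

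\begin{table}[htbp]
\centering\small
\caption{Simultaneous $95\%$ bands from $V$ Gaussian pseudo-values.}
\begin{tabular}{lccc}
\toprule
Feature & Plug-in correlation & Ranks of contrasts & This paper\\
\midrule
Folds for guaranteed coverage & $V\to\infty$ & $V\ge20$ & $V\ge2$\\
Number of parameters & Fixed & Any & Any\\
Folds for oracle width & $V\to\infty$ & $20$ & $7$ (optimal)\\
The same at level $1-\alpha$ & $V\to\infty$ & $1/\alpha$ & $\sim2\log_2(1/\alpha)$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:related} reviews earlier work, and Sections~\ref{sec:notation} and~\ref{sec:band} define the band. Section~\ref{sec:properties} gives its exact and asymptotic properties. Section~\ref{sec:pointwise} removes the uniformity assumptions. Sections~\ref{sec:numerical} and~\ref{sec:discussion} contain a numerical illustration and a discussion.

\section{Related Work}\label{sec:related}

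Student calibration of the grouped jackknife goes back to \citet{Tukey1958} and \citet{Brillinger1964}. The cheap bootstrap of \citet{Lam2022} and the optimality theory of \citet{HeLam2024} share the aim of inference from few refits. The closest earlier work is \citet{LEV2026}, whose pseudo-values and linearity framework we adopt.

One route to bands from a bounded number of refits is classical. When the error is asymptotically exchangeable with $B$ resampled errors, the largest resampled norm bounds its norm with probability $B/(B+1)$ \citep{Hall1986,PaulKuchibhotla2026}. Applied to orthogonal contrasts of the pseudo-values, this needs $V\ge1/\alpha$. We use all normalized linear combinations of the contrasts, which reduces the requirement exponentially. Rotation invariance also underlies the exact high-dimensional tests of \citet{LGK1998}, which test a mean vector through data-dependent scores. The HulC \citep{KBW2024} needs about $\log_2(2/\alpha)$ fits for a scalar, but the number for its rectangular version grows with $m$.

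Our geometric tool, Lemma~\ref{lem:shadow}, is a Kruskal--Katona inequality for real subspaces. The corresponding question for hyperplanes lies behind the problem of \citet{Witsenhausen1974} and Kalai's double-cap conjecture, which \citet{Ibiapina2026} have recently addressed through an inequality in projective space. We know that work only in outline. It may overlap with the lemma, for which we claim no priority and give a complete proof. The compactness step follows an idea of \citet{DeCortePikhurko2016}. We also use the S-inequality of \citet{LO1999}.

Section~\ref{sec:pointwise} builds on ghost-sample symmetrization \citep{VC1971} and is a sup-norm relative of the inequality of \citet{EfronStein1981}. Its interpolation step resembles the dimension-free Pisier inequality of \citet{IVV2020}. The last two results bound expectations. We obtain coverage probabilities by a Cauchy--Schwarz count of boxes, in the manner of \citet{Erdos1964}.

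\section{Notation}\label{sec:notation}

The observations $O_1,\dots,O_n$ are i.i.d.\ from $P_0$ and are divided into $V\ge2$ folds of equal size. Throughout, $V$ is fixed and $k=V-1$. We write $P_n$, $P^1_{n,v}$ and $P_{n,-v}$ for the empirical measures of the sample, of fold $v$ and of its complement.

The target is $(\Psi_j(P_0):j\in J)$. The index set $J$ is finite or countable and may depend on $n$. Curves with right-continuous paths are covered by a countable dense set. Put $\|x\|=\sup_{j\in J}|x_j|$, and let $|\cdot|$ be the Euclidean norm. The variables $Z\sim\mathcal N(0,1)$ and $\chi_k$ are independent, so that $\sqrt k\,Z/\chi_k$ has the $t_k$ distribution.

\section{The Pooled V-fold Jackknife Band}\label{sec:band}

The pseudo-values are $V\hat\Psi_j(P_n)-k\hat\Psi_j(P_{n,-v})$. Their sample variance divided by $V$ is
\[
\SE_j^2=\frac kV\sum_{v=1}^V\big\{\hat\Psi_j(P_{n,-v})-\bar\Psi_j\big\}^2,
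\qquad
\bar\Psi_j=\frac1V\sum_{v=1}^V\hat\Psi_j(P_{n,-v}).
\]
We pool the standard errors by setting $\SEm=\sup_j\SE_j$. Algorithm~\ref{alg:band} gives the resulting band. Remark~\ref{rem:weights} treats bands of variable width.

\begin{algorithm}[htb]
\caption{Pooled $V$-fold jackknife band}\label{alg:band}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Estimator $\hat\Psi$, data, number of folds $V$, level $1-\alpha$.
\STATE Fit $\hat\Psi$ on the full sample and on each leave-fold-out sample.
\STATE Compute $\SE_j$ for each $j$, and $\SEm=\sup_j\SE_j$.
\STATE Choose $q\ge t_{V-1,\,1-\alpha/2}$ with $q>\sqrt{V-1}$. For $V=7$ and $\alpha=0.05$, take $q=2.45$.
\STATE \textbf{Return} $\hat\Psi_j(P_n)\pm q\,\SEm$ for all $j\in J$.
\end{algorithmic}
\end{algorithm}

\section{Properties of the Pooled Band}\label{sec:properties}

We begin with pseudo-values that are exactly i.i.d.\ Gaussian with mean $\Psi(P_0)$. An orthogonal transformation of the folds produces i.i.d.\ centred Gaussian vectors $G_0,G_1,\dots,G_k$ in $\R^J$. Here $G_0$ is $\sqrt V$ times the error of the mean pseudo-value, and $G_1,\dots,G_k$ are observed contrasts. Define the \emph{jackknife ellipsoid} and its radius by
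\[
\Ell=\Big\{\sum_{i=1}^k\xi_iG_i:\ |\xi|=1\Big\},
\qquad
\rho=\sup_{x\in\Ell}\|x\|=\sup_j\Big(\sum_{i=1}^kG_{ij}^2\Big)^{1/2}.
\]
Since $\rho=\sqrt{Vk}\,\SEm$, the band about the mean pseudo-value covers exactly when $\|G_0\|\le q\rho/\sqrt k$.

\subsection{Exact coverage for fixed $V$}

Among all sets of a given Gaussian measure, a symmetric slab is the most likely to contain $\Ell$.

\begin{theorem}[Ellipsoid inequality]\label{thm:ellipsoid}
For every covariance, every Borel set $C\subset\R^J$ and every $a\in[0,\infty]$,
\begin{equation}\label{eq:ellipsoid}
P(G_0\in C)=P(|Z|\le a)\quad\Longrightarrow\quad P(\Ell\subset C)\le P(\chi_k\le a).
\end{equation}
Consequently, for every Borel function $S:\R^J\to\R$,
\begin{equation}\label{eq:functional}
P\Big\{S(G_0)>\sup_{x\in\Ell}S(x)\Big\}\le P(|t_k|>\sqrt k)\le2^{-k/2}.
\end{equation}
\end{theorem}
\later

Neither convexity nor continuity is assumed. A rank comparison with the $k$ contrasts would give only $1/(k+1)$ in \eqref{eq:functional}.

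\begin{theorem}[Worst-case coverage]\label{thm:exact}
For every $V\ge2$ and $q>0$,
\[
\inf P\big(\|G_0\|\le q\rho/\sqrt k\big)=
\begin{cases}
P(|t_{V-1}|\le q),& q\ge\sqrt{V-1},\\
0,& q<\sqrt{V-1},
\end{cases}
\]
where the infimum is over all index sets and covariances with $\|G_0\|<\infty$ almost surely. Hence \eqref{eq:qstar} is the smallest universally valid critical value.
\end{theorem}
\later

At $95\%$ and $V\le6$, the half-width of the widest pointwise Student interval is thus valid for all parameters at once. At $V=7$ the same holds at level $95.02\%$.

\subsection{Oracle width and the number of folds}

Let $w=\E\|G_0\|\in(0,\infty)$ and $\sigma^2=\sup_j\E G_{0j}^2$. The \emph{oracle radius} is the $(1-\alpha)$-quantile of $\|G_0\|$. It is the smallest fixed half-width available when the covariance is known. The regime $\sigma/w\to0$ is that of a growing effective number of coordinates, as for a kernel estimator with shrinking bandwidth.

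\begin{proposition}[Width]\label{prop:width}
For every covariance, $\E\rho\le w\,\E\chi_k/\E|Z|$, with equality when $|J|=1$. Along any sequence with $\sigma/w\to0$, we have $\|G_0\|/w\CiP1$ and $\rho/w\CiP1$. The ratio of the half-width $q\rho/\sqrt k$ to the oracle radius then tends to $q/\sqrt k$ in probability.
\end{proposition}
\later

We now compare with all competing procedures. A \emph{rule} specifies, for each finite $J$, half-widths $r_j$ that are measurable functions of $G_1,\dots,G_k$. It is \emph{valid} if $P(|G_{0j}|\le r_j\text{ for all }j)\ge1-\alpha$ for every $J$ and every covariance. It has \emph{oracle width} if $\max_jr_j/w\CiP1$ along every sequence with $\sigma/w\to0$.

\begin{theorem}[Necessary and sufficient number of folds]\label{thm:seven}
A valid rule with oracle width exists if and only if
\[
\alpha\ge P\big(|t_{V-1}|>\sqrt{V-1}\big).
\]
In that case the pooled band with $q=\sqrt{V-1}$ is such a rule. At $\alpha=0.05$ the condition is $V\ge7$.
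\end{theorem}
\later

\begin{remark}[Variable width]\label{rem:weights}
For fixed weights $\omega_j>0$, the results apply to $\Psi_j/\omega_j$ and give the half-widths $q\,\omega_j\sup_i(\SE_i/\omega_i)$. In the Gaussian model the weights can also be learned. If $V>7$, compute them in any way from $V-7$ of the contrasts. Conditionally on those contrasts, Theorem~\ref{thm:exact} applies to $G_0$ and the remaining six.
\end{remark}

\subsection{Generalized asymptotically linear estimators}

For $Q\in\{P_n,P_{n,-1},\dots,P_{n,-V}\}$, write
\begin{equation}\label{eq:AL}
\hat\Psi_j(Q)-\Psi_j(P_0)=Q\varphi_{n,j}+R_{n,j}(Q,P_0),\qquad P_0\varphi_{n,j}=0.
\end{equation}
We suppose that $\sigma_n^2=\sup_jP_0\varphi_{n,j}^2$ is positive and finite for each $n$. It may diverge at an unknown rate. Let $w_n$ be the expected sup norm of a centred Gaussian vector with the covariance of $(\varphi_{n,j})_j$.

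\begin{assumption}[Uniform asymptotic linearity]\label{ass:uniform}
For each $Q$ above, $\|R_n(Q,P_0)\|=o_p(w_nn^{-1/2})$. In addition, one of the following holds.
\begin{enumerate}
\item[(a)] The influence functions do not depend on $n$ and form a $P_0$-Donsker class.
\item[(b)] $|J|=m_n<\infty$, $|\varphi_{n,j}|\le K_n$ for all $j$, and $K_n\sigma_n^2\log^2(2m_n)=o(\sqrt n\,w_n^3)$.
\end{enumerate}
\end{assumption}

When $w_n\asymp\sigma_n\sqrt{\log m_n}$, condition (b) reads $(K_n/\sigma_n)^2\log m_n=o(n)$. The remainder need only be small relative to the uniform error. If $\sigma_n/w_n\to0$, it may therefore contain a bias as large as the pointwise standard error.

\begin{theorem}[Fixed-$V$ simultaneous inference]\label{thm:uniform}
Under Assumption~\ref{ass:uniform}, for every $q>\sqrt{V-1}$,
\[
\liminf_{n\to\infty}P\big\{\|\hat\Psi(P_n)-\Psi(P_0)\|\le q\,\SEm\big\}\ge P(|t_{V-1}|\le q).
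\]
If also $\sigma_n/w_n\to0$, then $\sqrt{V-1}\,\SEm/\|\hat\Psi(P_n)-\Psi(P_0)\|\CiP1$.
\end{theorem}
\later

\section{Extension to Pointwise Assumptions and Nonlinear Estimators}\label{sec:pointwise}

For many adaptive estimators only a pointwise expansion is known. That is enough, at the cost of adding
\[
\lambda_V=\frac V{\sqrt{V-1}}\sum_{i=1}^{V-1}\frac1{\sqrt{i(V-i)}}
\]
to the critical value. In this section the band is centred at the leave-fold-out average $\bar\Psi$. It can be centred at $\hat\Psi(P_n)$ if it is widened by $|\hat\Psi_j(P_n)-\bar\Psi_j|$. Put $e_v=\hat\Psi(P_{n,-v})-\Psi(P_0)$ and $\bar e=\bar\Psi-\Psi(P_0)$.

\subsection{Reduction to finitely many parameters}

The next inequality holds at every sample size and assumes only that the estimator is measurable.

\begin{theorem}[Dimension reduction]\label{thm:reduction}
For all $q,u\ge0$, integers $N\ge1$ and $\eta\in(0,1)$,
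\[
P\big\{\|\bar e\|>(q+\lambda_V)\SEm+u\big\}
\le\sup_{|J'|\le N}P\Big\{\max_{j\in J'}|\bar e_j|>q\,\SEm+u\Big\}+e^{-\eta N}+2\eta^{2^{-V}},
\]
where the supremum is over nonrandom subsets $J'$ of $J$.
\end{theorem}
\later

\subsection{Bands from pointwise expansions}

The following assumption is implied by the scalar assumption of \citet{LEV2026}, imposed on one coordinate $j_n$ at a time.

\begin{assumption}[Pointwise asymptotic linearity]\label{ass:pointwise}
For every nonrandom sequence $j_n\in J$ and every $\epsilon>0$,
\[
\max_v|R_{n,j_n}(P_{n,-v},P_0)|=o_p(\sigma_nn^{-1/2}),\qquad
P_0\big[\varphi_{n,j_n}^2\mathbf 1\{|\varphi_{n,j_n}|>\epsilon\sigma_n\sqrt n\}\big]=o(\sigma_n^2).
\]
\end{assumption}

\begin{corollary}[Simultaneous coverage from pointwise linearity]\label{cor:pointwise}
Under Assumption~\ref{ass:pointwise}, for every $q>\sqrt{V-1}$ and with no restriction on the size of $J$,
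\[
\liminf_{n\to\infty}P\big\{\|\bar\Psi-\Psi(P_0)\|\le(q+\lambda_V)\SEm\big\}\ge P(|t_{V-1}|\le q).
\]
\end{corollary}

\begin{corollary}[Coverage without linearity]\label{cor:nonlinear}
Suppose that, for some $s_n>0$, we have $e_{1,j_n}=O_p(s_n)$ along every nonrandom sequence $j_n$, while $\|e_1\|/s_n\CiP\infty$. Then, for every $q>\lambda_V$, the band $\bar\Psi_j\pm q\,\SEm$ has simultaneous coverage tending to one.
\end{corollary}

\begin{proof}
Both corollaries are proved in Appendix~\ref{app:proofs}.
\end{proof}

Corollary~\ref{cor:nonlinear} covers the common situation in which the uniform rate is slower than the pointwise rate. The pointwise limit may be biased or non-Gaussian, and $s_n$ need not be known. Since $\SEm\le\sqrt k\max_v\|e_v\|$, neither band is of larger order than the estimator's own uniform error. The constant $\lambda_V$ is sharp in the following sense.

\begin{proposition}[Sharpness]\label{prop:sharp}
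Some estimator satisfies the hypotheses of both corollaries and is such that, for every $q<\lambda_V$, the coverage of $\bar\Psi_j\pm q\,\SEm$ tends to zero.
\end{proposition}
\later

\section{Numerical Illustration}\label{sec:numerical}

Table~\ref{tab:width} compares $95\%$ bands for $m$ independent Gaussian coordinates of equal variance, with $V=7$. The entries come from normal, $t_6$ and $\chi^2_6$ quantiles and involve no simulation. The componentwise-Studentized band is given the true correlation matrix. Its width grows like $m^{1/6}$, while that of the pooled band grows like $\sqrt{\log m}$. The convergence in Proposition~\ref{prop:width} is slow, but the pooled band stays about $20\%$ above the oracle across this range.

\begin{table}[htbp]
\centering\small
\caption{Median half-width at a given coordinate, in units of the true standard error.}\label{tab:width}
\begin{tabular}{lccc}
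\toprule
Band & $m=1$ & $m=100$ & $m=10{,}000$\\
\midrule
Oracle & 1.96 & 3.47 & 4.56\\
Pooled & 2.31 & 4.21 & 5.36\\
Componentwise-Studentized & 2.31 & 6.4 & 14.3\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}

\subsection{Practical guidance on choosing $V$}

At $95\%$ we recommend $V=7$ and $q=2.45$. Five or six folds remain valid, with limiting widths $1.39$ and $1.15$ times the oracle. Beyond seven folds, $q^*$ exceeds the Student quantile and the band becomes conservative in low dimension. Extra folds are better spent on the weights of Remark~\ref{rem:weights}. At $90\%$ and $99\%$, Theorem~\ref{thm:seven} calls for six and twelve folds.

\subsection{Scope and limitations}

Oracle width refers to a given sup norm. If the variances differ greatly and no weights are used, the band is wide at the precisely estimated coordinates. The guarantee under pointwise assumptions is costly: $\lambda_7=5.79$, so the critical value rises from $2.45$ to about $8.24$. The best critical value there lies between $\lambda_V$ and $\lambda_V+q^*$, and we have not determined it. The error terms in Theorem~\ref{thm:reduction} decay slowly, so its corollaries are asymptotic statements only. Finally, no result here corrects a bias comparable to the uniform error.

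\subsection{Connections and extensions}

Theorems~\ref{thm:ellipsoid}--\ref{thm:seven} concern any Gaussian sample of size $V$. They apply directly to experiments with few replicates and many outcomes, and to Gaussian limits of batch means. Inequality~\eqref{eq:functional} also calibrates nonconvex summaries of the error, such as its $r$th largest coordinate or the size of its largest excursion. We do not know whether Theorem~\ref{thm:exact} holds for folds with unequal covariances.

\subsection{Concluding remarks}

Simultaneous inference does not require an estimate of the correlation structure. The largest jackknife standard error already contains the multiplicity correction, and seven folds make that correction valid at $95\%$ and asymptotically sharp.

\appendix

\section{Proofs}\label{app:proofs}

The proofs follow the order of the main text, after one geometric lemma. Sets defined by a condition on every point of a sphere are coanalytic, hence universally measurable.

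\subsection*{A geometric lemma}

Let $\Gr_l$ be the set of $l$-dimensional subspaces of $\R^d$, with uniform probability measure $\mu_l$. Let $B_l$ be the distribution function of the $\mathrm{Beta}(l/2,(d-l)/2)$ law.

\begin{lemma}\label{lem:shadow}
Let $k\ge2$ and $d\ge k+3$. Suppose that $\mathcal C\subset\Gr_1$ and $\mathcal B\subset\Gr_k$ are measurable, and that every line contained in a member of $\mathcal B$ belongs to $\mathcal C$. Then
\[
B_k^{-1}\{\mu_k(\mathcal B)\}\le B_1^{-1}\{\mu_1(\mathcal C)\}.
\]
\end{lemma}

\begin{proof}
We take an extremal counterexample, move it by linear maps, and apply a maximum principle.

\emph{Step 1: an extremal pair.} Let $E$ be uniform in $\Gr_k$, and let $L$ be a uniform line in $E$. Let $\mathcal F$ consist of the pairs of measurable functions $f:\Gr_1\to[0,1]$ and $h:\Gr_k\to[0,1]$ such that
\begin{equation}\label{eq:constraint}
\E\big[h(E)\{1-f(L)\}\big]=0.
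\end{equation}
It contains $(\mathbf 1_{\mathcal C},\mathbf 1_{\mathcal B})$.

The operator $Tf(E)=\E\{f(L)\mid E\}$ from $L^2(\mu_1)$ to $L^2(\mu_k)$ is compact. Indeed, $T^*T$ moves a line in a uniform direction through the angle between two independent uniform lines of $\R^k$. For $k\ge2$ this angle has a density. So $T^*T$ is convolution with an integrable kernel, and is a norm limit of operators with bounded kernels.

Thus \eqref{eq:constraint} is preserved under weak limits, and $\mathcal F$ is weakly compact. The weakly continuous functional $B_k^{-1}(\mu_kh)-B_1^{-1}(\mu_1f)$ attains its maximum at some $(f,h)\in\mathcal F$. Suppose that this maximum is positive. By \eqref{eq:constraint}, $\mu_1f=0$ forces $\mu_kh=0$, and $\mu_kh=1$ forces $\mu_1f=1$. Hence both means lie in $(0,1)$.

For an invertible $d\times d$ matrix $g$, put
\[
u_1(g)=\E f(gL),\qquad u_k(g)=\E h(gE),\qquad b_l=B_l^{-1}(u_l),\qquad D=b_k-b_1.
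\]
The functions $u_l$ are smooth, since $gL$ and $gE$ have densities that depend smoothly on $g$. The map $g$ is a diffeomorphism of the manifold of pairs $L\subset E$, so $(f\circ g,h\circ g)\in\mathcal F$. Therefore $D$ has a maximum at the identity. Fix a small ball $U$ about the identity on whose closure $g$ is invertible and $0<b_1<b_k<1$.

\emph{Step 2: a differential identity.} Let $M_l=g^\top\nabla b_l(g)$, so that the derivative of $b_l$ in the direction $gey^\top$ is $e^\top M_ly$. The function $b_l$ is unchanged when $g$ is scaled or multiplied on the right by an orthogonal matrix. Hence $M_l$ is symmetric with trace zero. For a unit vector $e$, define
\[
\mathcal L_eF(g)=\Delta_yF\big(g(I+ey^\top)\big)\big|_{y=0}.
\]

Let $l\in\{1,k\}$. A uniform element of $\Gr_l$ is almost surely a graph $\{x+\langle\beta,x\rangle e:x\in E'\}$, where $E'$ is its projection on $e^\perp$ and $\beta\in E'$. Represent the subspace as the column span of a standard Gaussian $d\times l$ matrix, with row $z^\top$ in direction $e$ and remaining rows $X$. Then $|\beta|^2=z^\top(X^\top X)^{-1}z$. This is independent of $E'$ and has Hotelling's law $\chi_l^2/\chi^2_{d-l}$. By rotation invariance, given $E'$ the vector $\beta$ has density proportional to $(1+|\beta|^2)^{-d/2}$.

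Write $y=(a-1)e+y'$ with $y'\perp e$. The map $I+ey^\top$ preserves $E'$ and replaces $\beta$ by $a\beta+\Pi y'$, where $\Pi$ is the projection on $E'$. Up to a fixed constant, the new slope has density
\begin{equation}\label{eq:kernel}
\frac{a^{d-l}}{(a^2+|\beta-\Pi y'|^2)^{d/2}}.
\end{equation}
Direct differentiation shows that this generalized Poisson kernel \citep{CS2007} is annihilated by $\partial_a^2+\Delta_{y'}-(d-l-1)a^{-1}\partial_a$. Integrating gives $\mathcal L_eu_l=(d-l-1)B_l'(b_l)\,e^\top M_le$. By the chain rule,
\begin{equation}\label{eq:pde}
\mathcal L_eb_l=(d-l-1)\,e^\top M_le-\kappa_l(b_l)|M_le|^2,
\qquad
\kappa_l(b)=\frac{B_l''(b)}{B_l'(b)}=\frac{l-2}{2b}-\frac{d-l-2}{2(1-b)}.
\end{equation}
The function $\kappa_k$ is strictly decreasing, and $\kappa_k(b)-\kappa_1(b)=(k-1)/\{2b(1-b)\}$.

\emph{Step 3: a gradient bound.} For $l=1$, the derivative in $a$ of the logarithm of \eqref{eq:kernel} at $y=0$ is $ds-1$, where $s=|\beta|^2/(1+|\beta|^2)$ has distribution function $B_1$. Among $[0,1]$-valued functions with mean $B_1(b_1)$, the integral against this increasing function of $s$ is smallest for $\mathbf 1\{s\le b_1\}$. Thus
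\[
B_1'(b_1)\,e^\top M_1e\ge\E\big[(ds-1)\mathbf 1\{s\le b_1\}\big]=-2b_1(1-b_1)B_1'(b_1),
\]
where the equality is checked by differentiating in $b_1$. Let $-p$ be the smallest eigenvalue of $M_1$. Since the trace is zero,
\begin{equation}\label{eq:p}
0\le p\le2b_1(1-b_1),\qquad\|M_1\|_{\mathrm{op}}\le(d-1)p.
\end{equation}

\emph{Step 4: the maximum principle.} At each $g\in U$, choose a unit vector $e=e(g)$ with $M_1e=-pe$. Since $M_k=M_1+O(|\nabla D|)$, equations \eqref{eq:pde} and \eqref{eq:p} give
\begin{align*}
\mathcal L_eD&=(k-1)p\Big\{1-\frac p{2b_1(1-b_1)}\Big\}+\{\kappa_k(b_1)-\kappa_k(b_k)\}p^2+O(|\nabla D|)\\
&\ge cp^2-C|\nabla D|
\end{align*}
on $U$, for constants $c,C>0$. Let $\mathcal L=\sum_i\mathcal L_{e_i}$, summed over a fixed orthonormal basis. This operator is uniformly elliptic on $U$. On summing \eqref{eq:pde} the trace terms vanish, so $\mathcal LD\ge-C'(p^2+|\nabla D|)$. For small $\epsilon>0$ we obtain
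\begin{equation}\label{eq:hopf}
(\mathcal L_{e(g)}+\epsilon\mathcal L)D+C''|\nabla D|\ge cp^2/2\ge0\quad\text{on }U.
\end{equation}

Hopf's strong maximum principle \citep[Theorem~3.5]{GT2001} concerns a $C^2$ subsolution of a uniformly elliptic operator with bounded coefficients and no zeroth-order term on a connected open set. It states that such a function is constant if it has an interior maximum. The term $C''|\nabla D|$ is a first-order term with bounded coefficients, so $D$ is constant on $U$. Then \eqref{eq:hopf} gives $p=0$, and $u_1$ is constant on $U$ by \eqref{eq:p}.

Finally, $u_1(g)=\E f(\R Y)$ with $Y\sim\mathcal N(0,gg^\top)$. These laws form an exponential family with an open parameter set and complete statistic $YY^\top$. Since $f(\R Y)$ is a function of that statistic, $f$ equals the constant $\mu_1f<1$ almost everywhere. Then \eqref{eq:constraint} gives $h=0$ almost everywhere, a contradiction.
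\end{proof}

\subsection*{Proofs for Section~\ref{sec:properties} (Properties of the Pooled Band)}

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
For $k=1$, \eqref{eq:ellipsoid} holds because $G_1\in\Ell$. Let $k\ge2$ and $d\ge k+3$. Take independent copies $G_1',\dots,G_d'$ of $G_0$, and write $G'\xi=\sum_i\xi_iG_i'$. Given these copies, let $\mathcal C$ be the set of lines whose two unit vectors satisfy $G'\xi\in C$. Let $\mathcal B$ be the set of $k$-dimensional subspaces all of whose lines belong to $\mathcal C$. By rotation invariance, $\E\mu_k(\mathcal B)=P(\Ell\subset C)$.

Let $U_d$ be the uniform measure of the set of unit vectors $\xi$ with $G'\xi\in C$. Then $\mu_1(\mathcal C)\le U_d$ and $\E U_d=P(G_0\in C)$. Moreover, $U_d$ is the average over orthonormal bases $(\xi^{(i)})$ of $d^{-1}\sum_i\mathbf 1\{G'\xi^{(i)}\in C\}$. For each basis the summands are independent, so the variance of $U_d$ is at most $1/d$. Lemma~\ref{lem:shadow} gives
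\[
P(\Ell\subset C)\le\E\,B_k\{B_1^{-1}(U_d)\}.
\]
As $d\to\infty$, $B_l(x/d)$ tends to the $\chi_l^2$ distribution function $F_l(x)$. Hence the increasing functions $B_k\circ B_1^{-1}$ converge pointwise, and so uniformly, to the continuous function $F_k\circ F_1^{-1}$ on $[0,1]$. This proves \eqref{eq:ellipsoid}.

Define the nondecreasing function $a$ by $P\{S(G_0)\le r\}=P\{|Z|\le a(r)\}$, with $a(\infty)=\infty$, and put $S^*=\sup_\Ell S$. By \eqref{eq:ellipsoid}, $P(S^*\le r)\le P(\chi_k\le x)$ whenever $a(r)<x$. Such values of $r$ form a half-line, possibly empty, so
\begin{equation}\label{eq:dominance}
P\{a(S^*)<x\}\le P(\chi_k\le x)\quad\text{for all }x.
\end{equation}
That is, $a(S^*)$ is stochastically larger than $\chi_k$. By independence,
\[
P\{S(G_0)>S^*\}=P\{|Z|>a(S^*)\}\le P(|Z|>\chi_k)\le\E e^{-\chi_k^2/2}=2^{-k/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
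The S-inequality \citep{LO1999} states that if a closed symmetric convex set $C$ has centred Gaussian measure $P(|Z|\le a)$, then $cC$ has measure at least $P(|Z|\le ca)$ for every $c\ge1$. For sup-norm balls it passes from finite to countable $J$ by monotone limits.

Take $S=\|\cdot\|$ in the preceding proof, so that $S^*=\rho$. Let $c=q/\sqrt k\ge1$. The S-inequality gives $a(cr)\ge c\,a(r)$, and \eqref{eq:dominance} yields
\[
P(\|G_0\|>c\rho)=P\{|Z|>a(c\rho)\}\le P\{|Z|>c\,a(\rho)\}\le P(|Z|>c\chi_k)=P(|t_k|>q).
\]
Equality holds for one nondegenerate coordinate. If $q<\sqrt k$, take $m$ independent standard coordinates. Then $\sigma/w\to0$ as $m\to\infty$, and Proposition~\ref{prop:width}, proved next, gives $\|G_0\|/\rho\CiP1$. The coverage therefore tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Let $\gamma$ be an independent standard Gaussian vector in $\R^k$. Given the contrasts, the mean of $\|\sum_i\gamma_iG_i\|$ is at least $\rho\,\E|Z|$, with equality for one coordinate. Given $\gamma$, its mean is $|\gamma|w$. This proves the first claim.

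The Gaussian Poincar\'e inequality bounds the variance of $\|G_0\|$ by $\sigma^2$, so $\|G_0\|/w\CiP1$. The oracle radius divided by $w$ then also tends to one. For a finite $\epsilon$-net $\mathcal N$ of the unit sphere of $\R^k$,
\begin{equation}\label{eq:net}
(1-\epsilon)\rho\le\max_{\xi\in\mathcal N}\Big\|\sum_i\xi_iG_i\Big\|\le\rho.
\end{equation}
Each norm in the maximum has the law of $\|G_0\|$. As $\epsilon$ is arbitrary, $\rho/w\CiP1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Sufficiency follows from Theorem~\ref{thm:exact} and Proposition~\ref{prop:width}. The threshold equals $P(|Z|>\chi_k)$ and decreases in $k$. It is $0.0756$ for $k=5$ and $0.0498$ for $k=6$. For necessity we hide a common factor in independent noise, at many scales at once.

\emph{Step 1: hiding one coordinate.} This is a standard sparse-mixture calculation \citep{Ingster1997}. Take $L$ independent $\mathcal N(0,I_k/(2\log L))$ vectors, and add $\mu$ to one of them, chosen uniformly. Suppose that $|\mu|\le1-\gamma$ with $0<\gamma\le1/2$, and put $p=1/(1-\gamma)$. The likelihood ratio $\Lambda$ is an average of $L$ i.i.d.\ variables with mean one and $p$th moment $L^{p(p-1)|\mu|^2}$. For independent centred variables and $1\le p\le2$, the von Bahr--Esseen inequality states that $\E|\sum_lX_l|^p\le2\sum_l\E|X_l|^p$. It gives $\E|\Lambda-1|^p\le8L^{-(p-1)\gamma}$. So the addition changes the law by $o(1)$ in total variation as $L\to\infty$, uniformly in $\mu$.

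\emph{Step 2: the models.} Take a valid rule with oracle width. For each $\epsilon>0$ there is $s(\epsilon)>0$ such that
\begin{equation}\label{eq:modulus}
\sigma/w\le s(\epsilon)\quad\Longrightarrow\quad P\{\max_jr_j>(1+\epsilon)w\}\le\epsilon.
\end{equation}
Fix $\delta\in(0,1)$ and an integer $H\ge2$. Put $s_H=1/H$. For $i=H,\dots,2$ in turn, put
\[
\epsilon_i=\delta s_i/8,\qquad s_{i-1}=\min\{\epsilon_i,s(\epsilon_i)\}/4.
\]
Block $i\in\{1,\dots,H\}$ has the coordinates
\[
X^i_l=s_iZ+(1-i\delta s_i)\frac{N^i_l}{\sqrt{2\log L_0}},\qquad l=1,\dots,L_0,
\]
where $Z$ and all $N_l^i$ are independent standard normal variables.

Give each of these $HL_0$ coordinates its own group of $L$ independent $\mathcal N(0,1/(2\log L))$ background coordinates. In model $\mathcal M$, each block coordinate is added to one uniformly chosen member of its group. In model $\mathcal M_i$, this is done only for blocks $1,\dots,i-1$. The same positions are used in all $k+1$ replicates. Given the positions, each model is a centred Gaussian model of dimension $HL_0L$. All limits below take $L\to\infty$ first and then $L_0\to\infty$.

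\emph{Step 3: the rule is narrow in $\mathcal M_i$.} The maximum absolute value of $L$ independent standard normals, divided by $\sqrt{2\log L}$, tends to one in mean. So in $\mathcal M_i$, for $i\ge2$, we eventually have $1/2\le w\le1+\epsilon_i$ and $\sigma\le2s_{i-1}$, whatever the positions. Since $(1+\epsilon_i)^2\le1+3\epsilon_i$, \eqref{eq:modulus} gives
\begin{equation}\label{eq:narrow}
P_{\mathcal M_i}\{\max_jr_j>1+3\delta s_i/8\}\le\delta/H.
\end{equation}

\emph{Step 4: the rule misses in $\mathcal M$.} Let $Z_0,\dots,Z_k$ be the replicates of $Z$, and put $\chi=|(Z_1,\dots,Z_k)|$. In replicate $0$, block $i$ has sup norm $1+s_i(|Z_0|-i\delta)+o_p(1)$. By Proposition~\ref{prop:width}, its radius $\rho$ over replicates $1,\dots,k$ is at most $1+s_i(\chi-i\delta)+o_p(1)$. Consider the disjoint events
\[
A_i=\{(i-2)\delta<\chi\le(i-1)\delta,\ |Z_0|>(i+1)\delta\},\qquad i=2,\dots,H.
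\]
On $A_i$, outside an event of probability $o(1)$, blocks $i,\dots,H$ all have radius at most $1-\delta s_1/2$. Condition on all the blocks, and apply Step~1 to each of the finitely many groups belonging to blocks $i,\dots,H$. The conditional laws of $(G_1,\dots,G_k)$ in $\mathcal M$ and in $\mathcal M_i$ then differ by $o(1)$ in total variation. By \eqref{eq:narrow},
\[
P_{\mathcal M}\{A_i,\ \max_jr_j>1+3\delta s_i/8\}\le\delta/H+o(1).
\]
In $\mathcal M$, however, block $i$ gives $\|G_0\|\ge1+\delta s_i-o_p(1)$ on $A_i$. The rule is valid for each choice of positions, and hence on average. Therefore
\[
\alpha\ge\sum_{i=2}^HP(A_i)-\delta\ge P\{|Z_0|>\chi+3\delta,\ \chi\le(H-1)\delta\}-\delta.
\]
Letting $H\to\infty$ and then $\delta\to0$ gives $\alpha\ge P(|Z|>\chi_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply an orthogonal $V\times V$ matrix with first row $V^{-1/2}(1,\dots,1)$ to the vectors $\sqrt{n/V}\,P^1_{n,v}\varphi_n$. Call the results $X_0,\dots,X_k$, and let $\rho(X)$ be the radius formed from $X_1,\dots,X_k$. By \eqref{eq:AL},
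\begin{equation}\label{eq:reduce}
\sqrt n\,\|\hat\Psi(P_n)-\Psi(P_0)\|=\|X_0\|+o_p(w_n),\qquad
\sqrt{nk}\,\SEm=\rho(X)+o_p(w_n).
\end{equation}
Let $G_0,\dots,G_k$ be i.i.d.\ centred Gaussian with the covariance of $\varphi_n$. The pair $(\|G_0\|,\rho)/w_n$ is tight by Proposition~\ref{prop:width}. It suffices to argue along a subsequence on which this pair converges in law to some $(W,W')$ and $\sigma_n/w_n$ converges. If $\sigma_n/w_n\to0$, then $W=W'=1$. Otherwise $W'>0$ almost surely, because $\rho\ge|G_{1j}|$ for a coordinate with standard deviation at least $\sigma_n/2$.

We claim that $(\|X_0\|,\rho(X))/w_n$ has the same limit. Under (a), this is the continuous mapping theorem. Under (b), we use the smooth-maximum interpolation of \citet{CCK2013}.

By \eqref{eq:net}, we may replace both radii by maxima over a fixed $\epsilon$-net and let $\epsilon\to0$ at the end. The pair then consists of two maxima over coordinates of a sum $\sum_{i=1}^nY_i$ of independent centred vectors. These have dimension $O(m_n)$ and satisfy
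\[
|Y_{ia}|\le CK_nn^{-1/2},\qquad\E|Y_{ia}|^3\le CK_n\sigma_n^2n^{-3/2}.
\]
Replace each maximum by $\beta^{-1}\log\sum_ae^{\beta x_a}$, with $\beta=C_\epsilon\log(2m_n)/w_n$. The error is at most $\epsilon w_n$. Let $F(x)$ be a test function with three bounded derivatives, evaluated at the two smooth maxima divided by $w_n$.

Differentiation gives $|\partial_{abc}F|\le U_{abc}$, where $\sum_{a,b,c}U_{abc}\le C\beta^2/w_n$. Each $U_{abc}$ is a nonnegative combination of products of at most three weights $e^{\beta x_a}/\sum_{a'}e^{\beta x_{a'}}$. It therefore changes by a bounded factor when $x$ moves by at most $1/\beta$ in sup norm. This applies to the $Y_i$ for large $n$, because $w_n^2\le C\sigma_n^2\log(2m_n)$ and (b) imply $\beta K_n/\sqrt n\to0$.

Let $\Gamma$ be an independent centred Gaussian vector with the covariance of $\sum_iY_i$, and put $S_t=\sqrt t\sum_iY_i+\sqrt{1-t}\,\Gamma$. Gaussian integration by parts gives
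\[
\frac d{dt}\E F(S_t)=\frac12\sum_i\E\Big\{t^{-1/2}\sum_a\partial_aF(S_t)Y_{ia}-\sum_{a,b}\partial_{ab}F(S_t)\,\E(Y_{ia}Y_{ib})\Big\}.
\]
Expand the $i$th term about $S_t-\sqrt t\,Y_i$, which is independent of $Y_i$. The first-derivative term has mean zero, and the second-derivative terms cancel. By H\"older's inequality, the remainders total at most
\[
C\frac{\beta^2}{w_n}\sum_i\max_a\E|Y_{ia}|^3\le C_\epsilon'\frac{K_n\sigma_n^2\log^2(2m_n)}{\sqrt n\,w_n^3}\to0.
\]
This proves the claim.

Now take $\sqrt k\le q'<q$. By \eqref{eq:reduce}, the portmanteau theorem and $W'>0$, the upper limit of the noncoverage probability is at most
\[
P(W\ge qW'/\sqrt k)\le P(W>q'W'/\sqrt k)\le\liminf P(\|G_0\|>q'\rho/\sqrt k)\le P(|t_k|>q').
\]
The last step is Theorem~\ref{thm:exact}. Let $q'\uparrow q$. The statement on width is the case $W=W'=1$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:pointwise} (Pointwise Assumptions and Nonlinear Estimators)}

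\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take an independent copy of each fold. For $A\subset\{1,\dots,V\}$, let $x_A$ be the sample that uses the copies for the folds in $A$ and the originals elsewhere. Each $x_A$ has the law of the data, and $x_A$ is independent of $x_{A^c}$.

\emph{Step 1: opposite vertices of the cube.} We show that, for every $A$,
\begin{equation}\label{eq:cube}
\|\bar e(x_A)-\bar e(x_{A^c})\|\le\lambda_V\max_{A'}\SEm(x_{A'}).
\end{equation}
By relabelling originals and copies, it suffices to treat the empty set. Fix a coordinate $j$. Let $\nu_i$ be the average of $e_{v,j}(x_A)$ over pairs with $|A|=i$ and $v\notin A$. Since $e_v$ does not use fold $v$, this is also the average over pairs with $|A|=i+1$ and $v\in A$. In particular, $\nu_0$ and $\nu_{V-1}$ are the values of $\bar e_j$ at the two opposite vertices.

For $1\le i\le V-1$, the difference $\nu_{i-1}-\nu_i$ is the average over $|A|=i$ of
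\[
\frac1i\sum_{v\in A}e_{v,j}(x_A)-\frac1{V-i}\sum_{v\notin A}e_{v,j}(x_A).
\]
By Cauchy--Schwarz, the absolute value of this contrast is at most
\[
\Big\{\frac V{i(V-i)}\Big\}^{1/2}\Big(\frac Vk\Big)^{1/2}\SE_j(x_A).
\]
Summing over $i$ proves \eqref{eq:cube}.

\emph{Step 2: coordinates selected by independent samples.} Call a sample $x$ \emph{bad} if $|\bar e_j(x)|>(q+\lambda_V)\SEm(x)+u$ for some $j$. Let $\hat\jmath(x)$ be the first such index, or a fixed index if there is none. With $x'$ an independent sample, define
\[
\pi(x)=P\big\{|\bar e_{\hat\jmath(x')}(x)|>q\,\SEm(x)+u\ \big|\ x\big\}.
\]
Form $J'$ from the indices selected by $N$ independent samples. This shows that the supremum in the theorem is at least
\[
\E\{1-(1-\pi)^N\}\ge P(\pi>\eta)-e^{-\eta N}.
\]
It remains to bound the probability of the set $\mathcal A$ of bad samples with $\pi\le\eta$.

\emph{Step 3: counting cubes.} Applying Cauchy--Schwarz to one fold at a time gives
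\[
P(\mathcal A)^{2^V}\le P(x_A\in\mathcal A\text{ for all }A).
\]
On the event on the right, choose $A$ to maximize $\SEm(x_A)$. Since $x_A$ is bad, \eqref{eq:cube} gives
\[
|\bar e_{\hat\jmath(x_A)}(x_{A^c})|>q\,\SEm(x_A)+u\ge q\,\SEm(x_{A^c})+u.
\]
Also $\pi(x_{A^c})\le\eta$. For each fixed $A$, independence of $x_A$ and $x_{A^c}$ shows that these two facts hold together with probability at most $\eta$. Thus $P(\mathcal A)^{2^V}\le2^V\eta$, and $P(\mathcal A)\le2\eta^{2^{-V}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointwise}]
Fix $N$ and any nonrandom sets $J_n'$ of size at most $N$. Adjoin an index with standard deviation at least $\sigma_n/2$, and repeat indices as needed to obtain a list of length $N+1$. Along a subsequence, the covariance matrix of the listed $\varphi_{n,j}/\sigma_n$ converges to a nonzero limit.

By Assumption~\ref{ass:pointwise} and the Lindeberg theorem, the maxima over the list of $\sqrt n\,|\bar e_j|/\sigma_n$ and of $\sqrt{nk}\,\SE_j/\sigma_n$ converge jointly to $(\|G_0\|,\rho)$ for that covariance. Here $\rho>0$ almost surely. Since $\SEm\ge\SE_j$ for every $j$, the last paragraph of the proof of Theorem~\ref{thm:uniform} gives
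\[
\limsup_nP\Big\{\max_{j\in J_n'}|\bar e_j|>q\,\SEm\Big\}\le P(|t_k|>q).
\]
Apply Theorem~\ref{thm:reduction} with $u=0$. Let $n\to\infty$, then $N\to\infty$, then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonlinear}]
The $e_v$ have a common law, so $\bar e_{j_n}=O_p(s_n)$ along every nonrandom sequence. Apply Theorem~\ref{thm:reduction} with its $q$ equal to zero and $u=Ks_n$. Bound the supremum by $N\sup_jP(|\bar e_j|>Ks_n)$. Choosing $\eta$ small, then $N$ large, then $K$ large shows that
\[
\|\bar e\|\le\lambda_V\SEm+O_p(s_n).
\]
Also $\|e_1\|\le\|\bar e\|+\sqrt{V/k}\,\SEm$, so $\SEm/s_n\CiP\infty$. Hence $\|\bar e\|\le\{\lambda_V+o_p(1)\}\SEm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $\tau(x)=\{x(V-x)/V\}^{1/2}$. For an integer $x$, this is the Euclidean norm of the centred indicator vector of $x$ folds. Let $g$ be continuous with $g(0)=0$, constant on each side of $[0,k]$, and of slope $1/\tau(i)$ on $(i-1,i)$ for $i=1,\dots,k$.

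Let $P_0$ be uniform on $[0,1]$. Let $(A_j)$ list the finite unions of rational intervals of total length at most $n^{-2}$. Estimate the common target $\Psi_j(P_0)=\E O$ by
\[
\hat\Psi_j(Q)=\int o\,dQ(o)+n^{-1/4}g\{kQ(A_j)\}.
\]
A given $A_j$ contains no observation with probability at least $1-1/n$. So Assumption~\ref{ass:pointwise} holds, and the pointwise error is $O_p(n^{-1/2})$. Some $A_j$ contains every observation, so $\|e_1\|$ and $\|\bar e\|$ both equal $n^{-1/4}g(k)+O_p(n^{-1/2})$. Since $g(k)=\lambda_V\sqrt{k/V}$, it suffices to show that
\[
\SEm\le n^{-1/4}\sqrt{k/V}+O_p(n^{-1/2}).
\]

Fix $j$. Let $p_v=P^1_{n,v}(A_j)$ and $s=\sum_vp_v$, so that $kP_{n,-v}(A_j)=s-p_v$. We must show that the vector $(g(s-p_v))_v$, once centred, has norm at most one. Since
\[
g(s-p_v)=g(s)-\int_0^1g'(s-t)\mathbf 1\{p_v>t\}\,dt,
\]
that norm is at most
\[
T=\int_0^1g'(s-t)\,\tau\{N(t)\}\,dt,\qquad N(t)=\#\{v:p_v>t\}.
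\]
Write $s=i+\theta$, with $i$ an integer and $0\le\theta<1$. The function $N$ is nonincreasing and integer valued, with integral $s$. So either $N\ge i+1$ on $(0,\theta)$ or $N\le i$ on $(\theta,1)$. In both cases
\[
\zeta=\int_0^\theta(N-i-1)\,dt=\int_\theta^1(i-N)\,dt\ge0.
\]
The function $\tau$ is concave, and $\ell=\tau'/\tau$ is decreasing. For $1\le i\le V-2$, the tangent bounds for $\tau$ at $i+1$ and at $i$ give
\[
T\le1+\zeta\{\ell(i+1)-\ell(i)\}\le1.
\]
If $i=0$ or $i=V-1$, then $0\le N\le V$ forces $\zeta=0$. The factor $g'$ vanishes on one of the two intervals, and the tangent bound on the other gives $T\le1$. If $i=V$, then $T=0$.
\end{proof}

\end{document}
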